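\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Bessel convolutions on matrix cones below the critical index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"osler constructed hypergroups on the cones of positive semidefinite $q\times q$ matrices over $\F=\R,\C,\mathbb H$ whose characters are Bessel functions of index $\mu\ge d(q-\frac12)$, $d=\dim_\R\F$. We lower this bound for all three fields and all $q\ge2$. Over $\C$ it drops from $2q-1$ to at most $(4q-1)/3$, and every half-integer $\mu>q$ is admissible as well. In rank two we determine the exact range of the positive product formula. We also obtain new hypergroups on Weyl chambers of type $B_q$, and a positive product formula for the Dunkl-type Bessel functions of type $B_2$ whenever one of the two multiplicities is at least $\frac12$.
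\end{abstract}

\maketitle

\section{Introduction}

The idea of this paper is already visible in rank one. Radial convolution on $\C^\mu$ sends two radii $r,s$ to $\sqrt{r^2+s^2+2rs\operatorname{Re}v}$, where $v$ has a density proportional to $(1-|v|^2)^{\mu-2}$ on the unit disc. This makes sense for real $\mu>1$. But only $t=\operatorname{Re}v$ enters the result, and its density $(1-t^2)^{\mu-3/2}$ is integrable down to $\mu>\frac12$, which is Kingman's range \cite{Ki}. The bound $\mu>1$ is caused by a variable which the convolution does not see.

In higher rank, let $\Pi_q$ be the cone of positive semidefinite $q\times q$ matrices over $\F=\R,\C$ or $\mathbb H$, and let $d=\dim_\R\F$. R\"osler \cite{R} proved that for $\mu>d(q-\frac12)$ the formula
\begin{equation}\label{old}
(\delta_r*_\mu\delta_s)(f)=\frac1{\kappa_\mu}\int_{v^*v<I}f\bigl(\sqrt{r^2+s^2+rvs+sv^*r}\,\bigr)\,\Delta(I-v^*v)^{\mu-d(q-1/2)-1}dv
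\end{equation}
defines a commutative hypergroup on $\Pi_q$. Its characters are the matrix Bessel functions $\varphi_t(r)=\J_\mu(\frac14tr^2t)$, $t\in\Pi_q$. Such a structure also exists at the indices $\mu=pd/2$ with integer $p\ge q$, which come from matrix spaces and include the critical index $d(q-\frac12)$. Later accounts \cite{V,RV1} work with these indices, and we know of no others in the literature for $q\ge2$.

We construct the hypergroup for all $\mu$ in the following set. For $q\ge2$ let
\[
\mathcal N_q=\bigl]\,d(q-\tfrac32)+\tfrac12,\infty\bigr[\qquad(\F=\R,\mathbb H),
\]
and for $\F=\C$ let
\[
\mathcal N_q=\bigl]\,2q-\tfrac52,\infty\bigr[\;\cup\;\bigl]\,q+\nu_q,\infty\bigr[\;\cup\;\{q+\tfrac12,\,q+1,\,q+\tfrac32,\dots\},\qquad
\nu_q=\tfrac12\Bigl\lfloor\tfrac{2(q-1)}3\Bigr\rfloor .
\]
A positive product formula for the $\varphi_t$ then holds on the closure of $\mathcal N_q$. Conversely, it requires $\mu\ge\frac d2(q-1)+\frac12$ (Theorem \ref{main}). For $q=2$ the two bounds agree. Over $\R,\C,\mathbb H$ the exact thresholds in rank two are thus $1,\frac32,\frac52$, in place of $\frac32,3,6$. Over $\C$ the new continuous range removes asymptotically two thirds of the gap to the necessary condition, and the half-integers form a new discrete series. Over $\R$ and $\mathbb H$ the gain does not grow with $q$. For $q\ge3$ the exact set of indices remains undetermined.

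The problem of smaller indices was raised in \cite[Section 3.5]{R}, with a conjectured explicit formula which we neither use nor prove. One cannot expect to succeed by continuing the density in \eqref{old}, since continued beta measures have gaps governed by the Wallach set \cite{RV2}. We first integrate out the part of $v$ which does not affect $rvs+sv^*r$, and continue afterwards. Over $\C$ the fibres of this integration are described by a Riccati inequality. Its classical linearization by inversion (see \cite{LR}) allows us to exchange a Riesz distribution of parameter $\mu-q$ for one of parameter $2(\mu-q)$. The principle that a projection of a non-positive Wishart distribution can be positive occurs in Royen's work on multivariate gamma distributions \cite{Ro}. It belongs to the complete monotonicity problems of Scott and Sokal \cite{SS}; the general positivity theorem of Wei \cite{We} concerns much larger exponents.

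Passing to spectra, we obtain hypergroups on the Weyl chamber of type $B_q$ whose characters are Dunkl-type Bessel functions. A positive product formula for these functions is conjectured for all non-negative multiplicities \cite{R,RV1}. For $B_2$ we prove it on the two-parameter region $\max(k_1,k_2)\ge\frac12$, starting from an integral formula of Demni \cite{De,AD}.

Section 2 collects background material. Section 3 treats the convolutions on the cone: a moment problem is set up in 3.1, reduced in rank in 3.2, and solved in rank two in 3.3 and over $\C$ in 3.4. The main theorem is proved in 3.5. Section 4 contains the results for root systems of type $B$.

\section{Preliminaries}

\subsection{Riesz distributions and beta measures}

Let $H_q$ be the space of Hermitian matrices over $\F$, with $(x|y)=\operatorname{Re}\tr(x^*y)$ and Jordan determinant $\Delta$. Let $\Omega_q$ be the interior of $\Pi_q$, and put
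\[
\mu_0=\tfrac d2(q-1),\qquad\Gamma_q(s)=\prod_{j=0}^{q-1}\Gamma(s-\tfrac{jd}2).
\]
The sign $\doteq$ means equality up to a positive factor depending only on dimensions.

The Riesz distributions $R_s$, $s\in\C$, form an entire family of distributions on $H_q$ with support in $\Pi_q$ and Laplace transform
\begin{equation}\label{riesz}
\int e^{-(T|x)}\,dR_s(x)=\Delta(T)^{-s}\qquad(T\in\Omega_q),
\end{equation}
see \cite[Chapter VII]{FK}. For $s>\mu_0$ one has $dR_s\doteq\Gamma_q(s)^{-1}\Delta(x)^{s-\mu_0-1}dx$ on $\Omega_q$. For $s=pd/2$ with $p\in\N=\{1,2,\dots\}$, $R_s$ is a positive measure whose support contains the rank one matrices in $\Pi_q$. The image of $R_s$ under $x\mapsto g^*xg$ is $\Delta(g^*g)^{-s}R_s$.

For $\mu>\frac d2(m+n-1)$, let $\beta_\mu^{m,n}$ be the probability measure on $D_{m,n}=\{v\in M_{m,n}(\F):v^*v<I\}$ with density proportional to
\[
\Delta(I-v^*v)^{\mu-1-d(m+n-1)/2}.
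\]
The measure in \eqref{old} is $\beta_\mu^{q,q}$, and $\kappa_\mu\doteq\Gamma_q(\mu-\frac{dq}2)/\Gamma_q(\mu)$. The substitution $v=\binom{v_1}{y\sqrt{I-v_1^*v_1}}$ and its transpose show that an $m'\times n'$ submatrix of $v\sim\beta_\mu^{m,n}$ has law $\beta_\mu^{m',n'}$. Finally, for $k>0$ let
\[
d\gamma_k(v)=\frac{\Gamma(k+\frac12)}{\sqrt\pi\,\Gamma(k)}(1-v^2)^{k-1}dv\quad\text{on }]-1,1[.
\]

\subsection{Bessel functions}

We always assume $\mu>\mu_0$. With the spherical polynomials $Z_\lambda$ and the Pochhammer symbols $(\mu)_\lambda=\prod_j(\mu-\frac d2(j-1))_{\lambda_j}$, the Bessel function of the cone is
\[
\J_\mu(x)=\sum_{\lambda\ge0}\frac{(-1)^{|\lambda|}}{(\mu)_\lambda|\lambda|!}Z_\lambda(x).
\]
The kernel $j_\mu(c,t)=\J_\mu(\sqrt t\,c\sqrt t)$ on $\Pi_q\times\Pi_q$ is symmetric, and $\varphi_t(r)=j_\mu(r^2,t^2/4)$. By \cite[Proposition XV.2.1]{FK},
\begin{equation}\label{laplace}
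\int e^{-(T|t)}j_\mu(c,t)\,dR_\mu(t)=\Delta(T)^{-\mu}e^{-(T^{-1}|c)}\qquad(T\in\Omega_q).
\end{equation}
For $\mu>d(q-\frac12)$ we take from \cite[Sections 3.3, 3.4]{R} that \eqref{old} is a hypergroup convolution, that the $\varphi_t$ are multiplicative for it, and that
\begin{equation}\label{bochner}
\J_\mu(\tfrac14x^*x)=\int e^{-i(v|x)}\,d\beta^{q,q}_\mu(v)\qquad(x\in M_q(\F)).
\end{equation}

Let $J^B_{k_1,k_2}$ be the Dunkl-type Bessel function of type $B_q$, with multiplicity $k_1$ on $\pm e_i$ and $k_2$ on $\pm e_i\pm e_j$. For $q=2$, $k_1,k_2>0$ and $\mu=k_1+k_2+\frac12$, Demni's formula (\cite{De}, \cite[Section 2]{AD}) reads
\begin{equation}\label{demni}
J^B_{k_1,k_2}(\xi,iz)=\iint{}_0F_1\bigl(\mu;-\tfrac18N(v,v')\bigr)\,d\gamma_{k_1}(v)\,d\gamma_{k_2}(v'),
\end{equation}
where $N(v,v')=|\xi|^2|z|^2+4v\,\xi_1\xi_2z_1z_2+v'(\xi_1^2-\xi_2^2)(z_1^2-z_2^2)$. Take $z=(1,1)$ and $k_2=d/2$. By the identification of $J^B$ with $\J_\mu$ in \cite[Corollary 4.6]{R}, we get for $x\in\Pi_2$ and $k=\mu-\frac{d+1}2>0$
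\begin{equation}\label{ranktwo}
\J_\mu(x)=\int{}_0F_1\bigl(\mu;-\tr x-2v\sqrt{\Delta(x)}\,\bigr)\,d\gamma_k(v).
\end{equation}

\subsection{Continuation of positive integrals}

The following classical facts will replace all convergence estimates.

\begin{lemma}\label{landau}
Let $\sigma$ be a positive measure and $F$ a bounded measurable function.
\begin{enumerate}
\item Let $\phi>0$ be measurable. Suppose that for large $\nu$ the integral $\int\phi^\nu d\sigma$ is finite and agrees with a real-analytic function on $]\nu_0,\infty[$. Then $\int F\phi^\nu d\sigma$ converges absolutely and is real-analytic on $]\nu_0,\infty[$.
\item Let $\phi_\epsilon=\sum_n\phi_n\epsilon^n$ with measurable $\phi_n\ge0$. Suppose that for small $\epsilon\ge0$ the integral $\int\phi_\epsilon\,d\sigma$ agrees with a function holomorphic on the unit disc. Then $\int F\phi_\epsilon\,d\sigma$ converges absolutely and is real-analytic on $[0,1[$.
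\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the integral over $\{\phi>1\}$ is entire in $\nu$. To the rest apply Landau's theorem: the abscissa of convergence of the Laplace transform of a positive measure is a singular point \cite[Chapter II, \S5]{Wi}. In (2) the numbers $\int\phi_n\,d\sigma$ are, by Tonelli's theorem, the Taylor coefficients of the holomorphic function.
\end{proof}

\section{Convolution structures below the critical index}

\subsection{A moment problem}

For $a,b\in\Pi_q$ put
\[
h(v)=\tfrac12\bigl(\sqrt a\,v\sqrt b+\sqrt b\,v^*\sqrt a\,\bigr),\qquad C(a,b)=\{h(v):v^*v\le I\}.
\]
Define a linear functional $L^{a,b}_\mu$ on the polynomials on $H_q$ by the identity of power series in $\theta\in H_q$
\begin{equation}\label{L}
L_\mu^{a,b}\bigl(e^{-i(\theta|\,\cdot\,)}\bigr)=\J_\mu\bigl(\tfrac14\sqrt b\,\theta a\theta\sqrt b\,\bigr).
\end{equation}
The $Z_\lambda$ on the right are polynomials in the traces of powers of $\theta a\theta b$. Hence $L^{a,b}_\mu(f)$ is a polynomial in $(a,b)$ whose coefficients are rational in $\mu$, with no poles for $\mu>\mu_0$.

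\begin{definition}
We say that $m^{a,b}_\mu$ \emph{exists} if $L_\mu^{a,b}$ is integration against a probability measure $m_\mu^{a,b}$ on $C(a,b)$. We call it \emph{full} if it exists and its support is $C(a,b)$.
\end{definition}

Such a measure is unique. By compactness, existence is preserved under limits in $(\mu,a,b)$, and the measure depends weakly continuously on these parameters.

For $\mu>d(q-\frac12)$, \eqref{bochner} shows that $m_\mu^{a,b}$ is the image of $\beta_\mu^{q,q}$ under $h$, so it is full. Polar decomposition and the unitary invariance of $\beta_\mu^{q,q}$ give, for $g\in GL_q(\F)$,
\begin{equation}\label{cov}
C(g^*ag,g^*bg)=g^*C(a,b)g,\qquad L_\mu^{g^*ag,\,g^*bg}(f)=L_\mu^{a,b}\bigl(f(g^*\cdot g)\bigr).
\end{equation}
The second identity is rational in $\mu$, so it holds for all $\mu>\mu_0$. We may therefore take $a$ and $b$ diagonal, and $a=I$ if $a\in\Omega_q$.

In rank one, $m_\mu^{a,b}$ is a dilate of $\gamma_{\mu-1/2}$, and is full for $\mu>\frac12$.

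\subsection{Reduction of the rank}

Let $a=r^2$ and $b=s^2$ be diagonal. Choose a set $K$ of $j\ge0$ indices $i$ with $r_is_i\neq0$. Let $n_1$ and $n_2$ be the numbers of indices outside $K$ with $r_i\ne0$ and with $s_i\neq0$, respectively.

\begin{proposition}\label{reduction}
Let $\mu>\mu_0$ and $\mu'=\mu-\frac d2(n_1+n_2)>\frac d2(j-1)$. If $j\geq1$, assume that $m_{\mu'}^{a',b'}$ is full for all $a',b'\in\Omega_j$. Then $m_\mu^{a,b}$ is full.
\end{proposition}

\begin{proof}
First let $\mu$ be large. The matrix $h(v)$ depends only on a submatrix $\tilde v\sim\beta_\mu^{n_1+j,\,n_2+j}$, in which we put the indices from $K$ last. We use the standard parametrization of block contractions \cite{DKW},
\[
\tilde v=\begin{pmatrix}v_0&(I-v_0v_0^*)^{1/2}y_1\\ y_2(I-v_0^*v_0)^{1/2}&-y_2v_0^*y_1+\rho_2v'\rho_1\end{pmatrix},
\]
where $\rho_1=(I-y_1^*y_1)^{1/2}$ and $\rho_2=(I-y_2y_2^*)^{1/2}$.

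In $\left(\begin{smallmatrix}I&\tilde v\\ \tilde v^*&I\end{smallmatrix}\right)$ the Schur complement of $\left(\begin{smallmatrix}I&v_0\\ v_0^*&I\end{smallmatrix}\right)$ is $\left(\begin{smallmatrix}\rho_2^2&\rho_2v'\rho_1\\ \rho_1v'^*\rho_2&\rho_1^2\end{smallmatrix}\right)$. So $\tilde v$ is a strict contraction exactly when $v_0,y_1,y_2,v'$ are, and $\Delta(I-\tilde v^*\tilde v)$ is the product of the four corresponding determinants. The Jacobian is $\Delta(I-v_0^*v_0)^{dj}\Delta(\rho_1\rho_2^2\rho_1)^{dj/2}$. Thus the four matrices are independent, with laws
\[
\beta_\mu^{n_1,n_2},\qquad\beta_{\mu-dn_2/2}^{n_1,j},\qquad\beta_{\mu-dn_1/2}^{j,n_2},\qquad\beta_{\mu'}^{j,j}.
\]

Let $y=(v_0,y_1,y_2)$ and denote its law by $B_\mu$. Then $h=h_0(y)+h'$, where $h'$ lives in the $K\times K$ block. Given $y$, the matrix $h'$ has law $m_{\mu'}^{a',b'}$ with $a'=r_K\rho_2^2r_K$ and $b'=s_K\rho_1^2s_K$. Hence
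\[
L_\mu^{a,b}(f)=\int L_{\mu'}^{a',b'}\bigl(f(h_0(y)+\,\cdot\,)\bigr)\,dB_\mu(y).
\]
The measure $B_\mu$ is defined as long as $\mu'>\frac d2(j-1)$. Both sides are real-analytic in $\mu$, so the identity persists for the given $\mu$. It exhibits $m_\mu^{a,b}$ as a mixture of probability measures. Since $B_\mu$ has a positive density, the support is the closure of $\bigcup_y(h_0(y)+C(a',b'))$, which is $C(a,b)$.
\end{proof}

\subsection{Rank two}\label{sec2}

Let $\mu=k+\frac{d+1}2$ and $s_1,s_2>0$. Let $W=\F$ with Lebesgue measure $dw$. For use in Section 4 we also allow a real number $d>1$. In that case $W$ is the upper half plane with $dw=c_d\,w_2^{d-2}dw_1dw_2$, normalized by $\int e^{-|w|^2}dw=\pi^{d/2}$.

For $|v|<1$ and $(x,w)\in\R^2\times W$ put
\[
\lambda(v)=s_1^2+s_2^2-2vs_1s_2,\qquad Q_v(x,w)=\frac{x_1^2-2vx_1x_2+x_2^2}{1-v^2}+\frac{|w|^2}{\lambda(v)}.
\]
For $k>\frac12$ define the probability measures
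\[
dp_{k,v}=\frac{\Gamma(\mu)}{\pi^{1+d/2}\,\Gamma(k-\frac12)}\,\frac{(1-Q_v)_+^{k-3/2}}{\sqrt{1-v^2}\,\lambda(v)^{d/2}}\,dx\,dw,\qquad p_k=\int p_{k,v}\,d\gamma_k(v).
\]
On the half plane we consider only moments which are even in $w_2$. A moment of $p_{k,v}$ of degree $2n$ is $1/(\mu)_n$ times the same moment of the normalized Gaussian $e^{-Q_v}$. So the moments of $p_k$ are polynomials in $s_1,s_2,d$, with coefficients which are rational in $k$ and $\mu$ and regular for $k>0$.

\begin{proposition}\label{two}
For every $k>0$ there is a probability measure $p_k$ with these moments. Its support is the closure of $\mathcal E=\bigcup_v\{Q_v<1\}$.
\end{proposition}

\begin{proof}
For $k>\frac12$ this is clear. Fix $(x,w)\in\mathcal E$ with $x_1\ne\pm x_2$, and let $v_*\ge1$ be the zero of $\lambda$. The function $P(v)=\lambda(v)(1-v^2)(1-Q_v)$ is a cubic polynomial in $v$ with leading coefficient $2s_1s_2$. It satisfies $P(1)\le0\le P(v_*)$, so it has a root $v_3\in[1,v_*]$. Since $Q_v\to\infty$ as $v\to\pm1$, the set $\{v:Q_v<1\}$ is an interval $]v_1,v_2[$ whose endpoints lie in $]-1,1[$ and are the other two roots. Put
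\[
\rho=(v-v_1)(v_2-v),\qquad\ell=\tfrac12(v_2-v_1),\qquad g=\lambda^{-d/2}\Bigl(\frac{v_*-v}{v_3-v}\Bigr)^{3/2-k}.
\]
For $k>\frac12$ the density of $p_k$ at $(x,w)$ is
\[
\doteq\frac{\Gamma(\mu)\Gamma(k+\frac12)}{\Gamma(k)\Gamma(k-\frac12)}\int_{v_1}^{v_2}\rho^{k-3/2}g\,dv .
\]
Using $\rho'^2=4(\ell^2-\rho)$ and $\rho''=-2$, two integrations by parts give
\[
(k-\tfrac12)\,\ell^2\int_{v_1}^{v_2}\rho^{k-3/2}g\,dv=\int_{v_1}^{v_2}\rho^{k-1/2}\Bigl(kg+\frac{\rho\,g''}{2(2k+1)}\Bigr)dv .
\]
With $k=1-\epsilon$, the density is therefore
\begin{equation}\label{dens2}
\doteq\frac{k\,\Gamma(\mu)}{\Gamma(k)}\int_{v_1}^{v_2}\phi_\epsilon\,dv,\qquad
\phi_\epsilon=\frac{\rho^{1/2-\epsilon}}{\ell^2}\Bigl(g+\frac{\rho\,g''}{2(1-\epsilon)(3-2\epsilon)}\Bigr).
\end{equation}

All Taylor coefficients of $\phi_\epsilon$ in $\epsilon$ are non-negative. Indeed, $\rho\le1$, and $g=e^{(1/2+\epsilon)\psi+\chi}$ with
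\[
\psi=\log\frac{v_*-v}{v_3-v},\qquad\chi=-\tfrac d2\log\lambda,
\]
where $\psi,\psi',\psi'',\chi',\chi''\ge0$.

For $0\le\epsilon<\frac12$ the total mass of $p_k$ is one, so $\int\phi_\epsilon\,dv\,dx\,dw\doteq\Gamma(k)/(k\Gamma(\mu))$. This function is holomorphic for $|\epsilon|<1$. By Lemma \ref{landau}(2), \eqref{dens2} defines a finite measure for all $0<k\le1$, and its moments are analytic in $k$. They are thus the required ones. The density is positive almost everywhere on $\mathcal E$.
\end{proof}

\begin{corollary}\label{cortwo}
If $q\ge2$ and $\mu>d(q-\frac32)+\frac12$, then $m_\mu^{a,b}$ is full for all $a,b\in\Omega_q$.
\end{corollary}

\begin{proof}
Let first $q=2$, $a=I$ and $b=s^2$ with $s=\diag(s_1,s_2)$. Use the coordinates
\begin{equation}\label{hxw}
h(x,w)=\begin{pmatrix}s_1x_1&w/2\\ \bar w/2&s_2x_2\end{pmatrix}
\end{equation}
on $H_2$. By \eqref{ranktwo} and the symmetry of $\gamma_k$, the right side of \eqref{L} is the $\gamma_k$-mean of ${}_0F_1(\mu;-\frac14Q_v^*(\theta))$, where
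\[
Q_v^*(\theta)=\tr(s\theta^2s)+2vs_1s_2\Delta(\theta)
=s_1^2\theta_{11}^2+2vs_1s_2\theta_{11}\theta_{22}+s_2^2\theta_{22}^2+\lambda(v)|\theta_{12}|^2 .
\]
This is the form dual to $Q_v$. For $k>\frac12$, the function ${}_0F_1(\mu;-\frac14Q_v^*)$ is therefore the Fourier transform of $p_{k,v}$. By rationality, $L_\mu^{I,b}$ is integration against $p_k$ for all $k>0$. The support of $p_k$ does not depend on $k$, and it is $C(I,b)$ for large $k$.

For $q>2$ apply Proposition \ref{reduction} with $j=2$ and $n_1=n_2=q-2$. Here $\mu'=\mu-d(q-2)>\frac{d+1}2$.
\end{proof}

\subsection{Complex matrices}

In this subsection $\F=\C$, $a=I$, $b\in\Omega_q$ and $\nu=\mu-q$. Let $\mathcal S$ be the set of matrices $A\in M_q(\C)$ whose eigenvalues $\alpha_i$ have positive real parts. For $A\in\mathcal S$, the map $T\mapsto AT+TA^*$ on $H_q$ has the inverse
\[
\Phi_A(S)=\int_0^\infty e^{-tA}Se^{-tA^*}dt .
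\]
Both $\Phi_A$ and its adjoint $\Phi_A^*=\Phi_{A^*}$ map $\Omega_q$ into itself. The determinant of $T\mapsto AT+TA^*$ is
\[
\tau(A)=\prod_{i,j}(\alpha_i+\bar\alpha_j).
\]
It is a real polynomial on $M_q(\C)$ and is positive on $\mathcal S$.

Let $\mathcal P$ be the open set of pairs $(h,b)\in H_q^2$ with $t^2+2th+b>0$ for all $t\in\R$. By the spectral factorization theorem for matrix polynomials \cite{GLR}, each such polynomial has a unique factorization $(t-iA)^*(t-iA)$ with $A\in\mathcal S$. Thus
\[
\mathcal S\to\mathcal P,\qquad A\mapsto(h,b)=\bigl(\tfrac1{2i}(A-A^*),\,A^*A\bigr)
\]
is a bijection. Varying the Hermitian part of $A$ for fixed $h$, we find $dh\,db\doteq\tau(A)\,dA$, so the map is a diffeomorphism.

\begin{lemma}\label{riccati}
The interior of $C(I,b)$ is $\{h:(h,b)\in\mathcal P\}$. For $\nu>q-1$ the density of $m_\mu^{I,b}$ on this set is
\begin{equation}\label{densC}
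\doteq\frac{\Gamma_q(\mu)}{\Delta(b)^\nu\,\tau(A)}\,I_\nu(A),\qquad I_\nu(A)=\int\Delta\bigl(\Phi_A(I+S)\bigr)^{-2\nu}\,dR_\nu(S).
\end{equation}
\end{lemma}

\begin{proof}
For $v\sim\beta_\mu^{q,q}$ the matrix $z=v\sqrt b$ has density
\[
\doteq\frac{\Gamma_q(\mu)}{\Gamma_q(\nu)}\,\Delta(b)^{-\nu}\Delta(b-z^*z)^{\nu-q}\quad\text{on }\{z^*z<b\},
\]
and $h$ is its Hermitian part. If $z^*z<b$, then $t^2+2th+b>(t+z)^*(t+z)$, so $(h,b)\in\mathcal P$.

Conversely, let $(h,b)\in\mathcal P$. The matrices with Hermitian part $h$ are $z=-i(A-E)$ with $E\in H_q$, and
\[
b-z^*z=A^*E+EA-E^2 .
\]
If this is positive definite, then so is $A^*E+EA$, and hence $E>0$. With $T=E^{-1}$ we have $b-z^*z=E(AT+TA^*-I)E$. So the fibre over $h$ is parametrized by $T=\Phi_A(I+S)$, $S\in\Omega_q$. In particular it is non-empty. On it,
\[
\Delta(b-z^*z)=\Delta(S)\Delta(T)^{-2},\qquad dE=\Delta(T)^{-2q}\,\tau(A)^{-1}dS .
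\]
Integration over the fibre gives \eqref{densC}.
\end{proof}

Two Riesz distributions are now available: $R_\nu$ itself, and $R_{2\nu}$ through \eqref{riesz}. We use the first on one third of the rows and the second on the rest.

\begin{proposition}\label{third}
If $q\ge2$ and $\nu>\nu_q$, then $m_\mu^{I,b}$ is full.
\end{proposition}

\begin{proof}
Let $q_1=\lceil q/3\rceil$ and $q_2=q-q_1$. Checking the three residues of $q$ modulo $3$ shows that
\[
\nu_q=\max\bigl(q_1-1,\tfrac12(q_2-1)\bigr).
\]

Let first $\nu>q-1$. The integral $I_\nu(A)$ is invariant under unitary conjugation of $A$. By Schur's theorem we may assume that $A$ leaves $0\oplus\C^{q_2}$ invariant, the unitary being chosen measurably in $h$. Let $A_2$ be the restriction of $A$. Then $\Phi_A(0\oplus S')=0\oplus\Phi_{A_2}(S')$.

Write $S=S^0+(0\oplus S')$, where $S'\in\Omega_{q_2}$ is the Schur complement of the block $S_{11}\in\Omega_{q_1}$. The matrix $S^0\ge0$ depends only on $S_{11}$ and $S_{21}$, and
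\[
dR_\nu(S)\doteq\Gamma_{q_1}(\nu)^{-1}\Delta(S_{11})^{\nu-q}\,dS_{11}\,dS_{21}\,dR_{\nu-q_1}(S').
\]
Let $T_1$ be the upper left block of the positive definite matrix $\Phi_A(I+S^0)$, and let $T_2$ be its Schur complement. Then
\[
\Delta(\Phi_A(I+S))=\Delta(T_1)\,\Delta(T_2+\Phi_{A_2}S').
\]
Applying \eqref{riesz} twice in rank $q_2$, we obtain
\[
\int\Delta(T_2+\Phi_{A_2}S')^{-2\nu}dR_{\nu-q_1}(S')=\int e^{-(T_2|U)}\Delta(\Phi_{A_2}^*U)^{q_1-\nu}\,dR_{2\nu}(U).
\]
Consequently
\begin{equation}\label{block}
L_\mu^{I,b}(f)\doteq\frac{\Gamma_q(\nu+q)}{\Gamma_{q_1}(\nu)\,\Gamma_{q_2}(2\nu)}\int f(h)\,\phi^\nu\,d\sigma,
\end{equation}
where
\[
\phi=\frac{\Delta(S_{11})\,\Delta(U)^2}{\Delta(b)\,\Delta(T_1)^2\,\Delta(\Phi_{A_2}^*U)},\qquad
d\sigma=\frac{\Delta(\Phi^*_{A_2}U)^{q_1}\,e^{-(T_2|U)}}{\tau(A)\,\Delta(S_{11})^q\,\Delta(U)^{q_2}}\,dh\,dS_{11}\,dS_{21}\,dU .
\]

Neither $\phi$ nor $\sigma$ depends on $\nu$. The gamma quotient in \eqref{block} is positive and analytic for $\nu>\nu_q$. Taking $f=1$, we see that Lemma \ref{landau}(1) applies. So \eqref{block} holds for all $\nu>\nu_q$. It gives $m_\mu^{I,b}$ a density which is positive on the interior of $C(I,b)$.
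\end{proof}

For the half-integers we use $R_{2\nu}$ on all rows. It is a singular measure when $2\nu\le q-1$, so the continuation needs a different argument.

\begin{proposition}\label{half}
If $2\nu\in\N$, then $m_\mu^{I,b}$ is full.
\end{proposition}

\begin{proof}
\emph{Step 1.} For $\nu>q-1$ or $2\nu\in\N$, the measure $R_{2\nu}$ is positive, and we define
\[
I_\nu^+(A)=\int_{\{U:\ \Phi_A^*U>0\}}\Delta(\Phi_A^*U)^{-\nu}e^{-\tr\Phi_A^*U}\,dR_{2\nu}(U)\qquad(A\in\mathcal S).
\]
For $\nu>q-1$, two applications of \eqref{riesz} show that $I_\nu^+=I_\nu$. Fix a polynomial $f$ and $\psi\in C_c^\infty(\Omega_q)$. Put
\[
F(A)=f\bigl(\tfrac1{2i}(A-A^*)\bigr)\,\psi(A^*A),
\]
which belongs to $C_c^\infty(M_q(\C))$. By Lemma \ref{riccati}, for $\nu>q-1$,
\begin{equation}\label{joint}
\int\psi(b)\,L_\mu^{I,b}(f)\,dR_\mu(b)\doteq\int_{\mathcal S}F(A)\,I_\nu^+(A)\,dA .
\end{equation}
The left side is real-analytic for $\nu>0$. We show that \eqref{joint} holds for $2\nu\in\N$ as well.

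\emph{Step 2.} Fix $U\in\Pi_q$. For $Y\in\Omega_q$ and $H\in H_q$ put $A=Y^{-1}(\frac12U+iH)$, so that $A^*Y+YA=U$. The eigenvalues of $A$ have non-negative real parts. Hence either $A\in\mathcal S$ or $\tau(A)=0$.

Where $A\in\mathcal S$, the map $(Y,H)\mapsto A$ is a bijection onto $\{A\in\mathcal S:\Phi_A^*U>0\}$, with $Y=\Phi_A^*U$. From $Y\,dA=i\,dH-dY\,A$ its Jacobian is $\doteq\tau(A)\Delta(Y)^{-2q}$. So the right side of \eqref{joint} is
\[
\doteq\iiint F(A)\,\tau(A)\,\Delta(Y)^{-\nu-2q}e^{-\tr Y}\,dH\,dR_{2\nu}(U)\,dY .
\]

Now write $Y=uyu^*$ with $u$ unitary and $y=\diag(y_1>\dots>y_q>0)$. Substitute $U=uy^{1/2}U'y^{1/2}u^*$ and $A=uA'u^*$. In place of $H$ use the variables $\zeta$ consisting of the entries $A'_{ji}$, $i<j$, and the numbers $\operatorname{Im}A'_{ii}$. The remaining entries of $A'$ are
\begin{equation}\label{chart}
\operatorname{Re}A'_{ii}=\tfrac12U'_{ii},\qquad A'_{ij}=\sqrt{y_j/y_i}\;U'_{ij}-(y_j/y_i)\,\overline{A'_{ji}}\quad(i<j).
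\end{equation}
We have $dR_{2\nu}(U)=\Delta(y)^{2\nu}dR_{2\nu}(U')$ and
\[
dY\doteq\prod_{i<j}(y_i-y_j)^2\,dy\,du,\qquad dH\doteq\Delta(y)\prod_{i<j}y_j^2\,d\zeta .
\]
The integral becomes $\doteq\langle R_{2\nu},G_\nu\rangle$, where
\[
G_\nu(U')=\iiint F(A)\,\tau(A)\prod_iy_i^{\nu-1}e^{-y_i}\prod_{i<j}\Bigl(1-\frac{y_j}{y_i}\Bigr)^2d\zeta\,dy\,du .
\]

All coefficients in \eqref{chart} are bounded by $1$. The support of $F$ confines $\zeta$ to a compact set. Hence $\nu\mapsto G_\nu$ is a holomorphic map from $\{\operatorname{Re}\nu>0\}$ to $C^\infty(H_q)$. Moreover $\tr U'=2\operatorname{Re}\tr A$, so the supports of the $G_\nu$ meet $\Pi_q$ in a fixed compact set.

Therefore $\langle R_{2\nu},G_\nu\rangle$ is holomorphic for $\operatorname{Re}\nu>0$, and equals the left side of \eqref{joint} for all $\nu>0$, up to the fixed constant. For $2\nu\in\N$ the substitutions above can be read backwards. They involve only positive measures, and $|F|$ is dominated by a non-negative function of the same kind. This proves \eqref{joint} for $2\nu\in\N$.

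\emph{Step 3.} Let $2\nu\in\N$. Let $p(h,b)$ be the density \eqref{densC} with $I_\nu^+$ in place of $I_\nu$, extended by $0$ outside $\mathcal P$. By \eqref{joint}, $m_\mu^{I,b}$ exists and equals $p(h,b)\,dh$ for almost every $b$. By passage to limits it exists for every $b$. Fatou's lemma shows first that $p$ is lower semicontinuous, and then that $m_\mu^{I,b}\ge p(h,b)\,dh$ for every $b$.

It remains to see that $p(h,b)>0$ for almost every interior point $h$. For small $h$ commuting with $b$ and having distinct eigenvalues, $\det(t^2+2th+b)$ has simple roots. Its discriminant is thus a non-zero polynomial in $h$. So $A$ has simple spectrum for almost every interior $h$, and then $A^*$ has a cyclic vector $x$. The open set $\{U:\Phi_A^*U>0\}$ contains the point $xx^*$ of the support of $R_{2\nu}$. Hence $I_\nu^+(A)>0$.
\end{proof}

\subsection{The product formula and the hypergroups}

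If $m_\mu^{a,b}$ exists for all $a,b\in\Pi_q$, we define
\begin{equation}\label{new}
(\delta_r*_\mu\delta_s)(f)=\int f\bigl(\sqrt{r^2+s^2+2h}\,\bigr)\,dm_\mu^{r^2,s^2}(h).
\end{equation}
This agrees with \eqref{old} for $\mu>d(q-\frac12)$. Hypergroups are understood in the sense of \cite{Je}.

\begin{theorem}\label{main}
Let $q\ge2$ and $\mu>\frac d2(q-1)$.
\begin{enumerate}
\item If $\mu$ lies in the closure of $\mathcal N_q$, then \eqref{new} defines compactly supported probability measures, and
\begin{equation}\label{product}
\varphi_t(r)\,\varphi_t(s)=\int\varphi_t\,d(\delta_r*_\mu\delta_s)\qquad(r,s,t\in\Pi_q).
\end{equation}
\item If $\mu\in\mathcal N_q$, then $(\Pi_q,*_\mu)$ is a commutative hypergroup with neutral element $0$ and the identity as involution. The supports of $\delta_r*_\mu\delta_s$ are those of \eqref{old}. A Haar measure is
\[
\omega_\mu(f)=2^{-q\mu}\int f(\sqrt c\,)\,dR_\mu(c).
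\]
The map $t\mapsto\varphi_t$ is a homeomorphism onto the dual, and it carries $\omega_\mu$ to the Plancherel measure.
\item If \eqref{product} holds with any family of compactly supported probability measures, then $\mu\ge\frac d2(q-1)+\frac12$.
\end{enumerate}
In particular, for $q=2$ a positive product formula holds if and only if $\mu\ge\frac{d+1}2$.
\end{theorem}

\begin{proof}
\emph{Ad (1).} We first show that all $m_\mu^{a,b}$ are full for $\mu\in\mathcal N_q$. For $a,b\in\Omega_q$ this is Corollary \ref{cortwo} together with Propositions \ref{third} and \ref{half}.

For general $a,b$, put $k=\mu-\mu_0-\frac12$. Let $\mathcal K_q$ be the set of values of $k$ for $\mu\in\mathcal N_q$, and let $\mathcal K_1=\,]0,\infty[$. By inspection, $\mathcal K_q+\frac d2\N_0\subset\mathcal K_j$ for $1\le j\le q$. Take $a,b$ diagonal, and let $K$ consist of all $i$ with $a_{ii}b_{ii}\ne0$. Then $n_1+n_2\le q-j$, and
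\[
\mu'-\tfrac d2(j-1)-\tfrac12=k+\tfrac d2(q-j-n_1-n_2).
\]
This number is positive, and it lies in $\mathcal K_j$ if $j\ge1$. So Proposition \ref{reduction} applies. Existence on the closure of $\mathcal N_q$ follows by limits.

Each homogeneous component in $t$ of the identity
\begin{equation}\label{formal}
L_\mu^{a,b}\bigl(j_\mu(a+b+2\,\cdot\,,t)\bigr)=j_\mu(a,t)\,j_\mu(b,t)
\end{equation}
is rational in $\mu$. It is true for large $\mu$, hence for all $\mu>\mu_0$. This gives \eqref{product}.

\emph{Ad (2).} We work in the variable $c=r^2$ and write $f(a\star b)=\int f(a+b+2h)\,dm_\mu^{a,b}(h)$. For a polynomial $f$, this is a polynomial in $(a,b)$ with coefficients rational in $\mu$. Associativity, commutativity and the neutral element therefore carry over from large $\mu$. Weak continuity was noted in Section 3.1. The remaining hypergroup axioms concern only the supports, and by fullness these are the same as for large $\mu$.

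Since $\J_\mu(\theta^2/4)$ is the Fourier transform of $m_\mu^{I,I}$, we have $|j_\mu|\le1$. For $X\in\Omega_q$ put $e_X(c)=\Delta(X)^{-\mu}e^{-(X^{-1}|c)}$. By \eqref{laplace},
\[
e_X(c)=\int j_\mu(c,t)\,e^{-(X|t)}dR_\mu(t),\qquad\int e_X(c)\,j_\mu(c,t)\,dR_\mu(c)=e^{-(X|t)} .
\]
Together with the product formula these give
\begin{equation}\label{heat}
\int e_X(a\star b)\,e_Y(b)\,dR_\mu(b)=e_{X+Y}(a).
\end{equation}
Multiply by $\Delta(Y)^\mu$ and let $Y=yI$, $y\to\infty$. Monotone convergence yields
\[
\int e_X(a\star b)\,dR_\mu(b)=1=\int e_X\,dR_\mu .
\]
By uniqueness of the Laplace transform, $R_\mu$ is a Haar measure.

Let $\chi$ be a character, and put $F(X)=\int e_X\chi\,dR_\mu$. Then $F$ is real and continuous, $|F|\le1$, and $F(X)\to1$ as $X\to0$. By \eqref{heat}, $F(X+Y)=F(X)F(Y)$. Hence $F(X)=e^{-(X|t)}$ for some $t\in\Pi_q$, and so $\chi=j_\mu(\cdot,t)$. The same formula shows that $t$ depends continuously on $\chi$.

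Finally, the Plancherel measure $\pi$ belonging to $R_\mu$ satisfies
\[
\int e^{-(X+Y|t)}d\pi(t)=\int e_Xe_Y\,dR_\mu=\Delta(X+Y)^{-\mu}.
\]
So $\pi=R_\mu$. Rescaling gives the assertion about $\omega_\mu$.

\emph{Ad (3).} By \eqref{laplace}, the homogeneous components of the functions $j_\mu(\cdot,t)$ span all polynomials. In view of \eqref{formal}, the assumed measures therefore represent the functionals $L_\mu^{a,b}$.

Take $a=I$ and $b=\diag(1,0,\dots,0)$. The right side of \eqref{L} is then ${}_0F_1(\mu;-\frac14|\theta e_1|^2)$. Thus the vector $y=(h_{11},2h_{21},\dots,2h_{q1})$, which has $n=d(q-1)+1$ real coordinates, satisfies
\[
L_\mu^{a,b}(|y|^2)=\frac n{2\mu},\qquad L_\mu^{a,b}(|y|^4)=\frac{n(n+2)}{4\mu(\mu+1)} .
\]
The Cauchy--Schwarz inequality gives $2\mu\ge n$.
\end{proof}

\section{Product formulas for Dunkl-type Bessel functions of type $B$}

\subsection{Convolutions on the Weyl chamber}

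Let $\Xi_q=\{\xi\in\R^q:\xi_1\ge\dots\ge\xi_q\ge0\}$.

\begin{corollary}
Let $q\ge2$, and suppose that one of the following holds:
\begin{enumerate}
\item $k_2\in\{\frac12,1,2\}$ and $k_1>(q-2)k_2$;
\item $k_2=1$, and either $k_1>\nu_q+\frac12$ or $k_1\in\{1,\frac32,2,\dots\}$.
\end{enumerate}
Then $\Xi_q$ carries a commutative hypergroup structure whose characters are the functions $J^B_{k_1,k_2}(\,\cdot\,,i\eta)$, $\eta\in\Xi_q$.
\end{corollary}

\begin{proof}
With $d=2k_2$, the index $\mu=k_1+\mu_0+\frac12$ lies in $\mathcal N_q$. The passage to spectra in \cite[Theorems 4.1, 4.4 and Corollary 4.7]{R} uses the following properties of $(\Pi_q,*_\mu)$: it is a hypergroup on which unitary conjugations act as automorphisms, and its supports, Haar measure, dual and Plancherel measure are as in Theorem \ref{main}(2). The automorphism property is \eqref{cov}. So those proofs apply unchanged.
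\end{proof}

The continuous range in \cite{R} is $k_1\ge qk_2-\frac12$.

\subsection{The root system $B_2$}

In rank two the dimension $d$ can be made continuous as well.

\begin{theorem}
Let $q=2$ and $k_1,k_2\ge0$ with $\max(k_1,k_2)\ge\frac12$, and write $J=J^B_{k_1,k_2}$. For all $\xi,\eta\in\Xi_2$ there is a probability measure $\sigma_{\xi,\eta}$ on $\{\zeta\in\Xi_2:|\zeta|\le|\xi|+|\eta|\}$ such that
\begin{equation}\label{B2}
J(\xi,z)\,J(\eta,z)=\int J(\zeta,z)\,d\sigma_{\xi,\eta}(\zeta)\qquad(z\in\C^2).
\end{equation}
\end{theorem}

\begin{proof}
Rotation by $\pi/4$ interchanges $k_1$ and $k_2$, and the assertion is stable under limits. So we may assume $k_1>0$, $k_2>\frac12$ and $\xi_2\eta_2>0$. Put $k=k_1$, $d=2k_2$ and $\mu=k_1+k_2+\frac12$.

\emph{Step 1: the measure.} For $v'\in[-1,1]$ choose real symmetric matrices $a,b$ with eigenvalues $\xi_i^2$ and $\eta_i^2$, whose traceless parts form the angle $\arccos v'$. Write $a=g^*g$ and $b=g^*s^2g$ with $g$ real and $s=\diag(s_1,s_2)$. These data can be chosen bounded and measurable in $v'$.

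Let $v'\sim\gamma_{k_2}$, and let $(x,w)\sim p_k$, with $W$ the half plane of Section \ref{sec2}. The description of $\mathcal E$ does not involve $d$. So the complex matrix \eqref{hxw} lies in $C(I,s^2)$, by the proof of Corollary \ref{cortwo} for $\F=\C$. Hence
\[
c=a+b+2g^*h(x,w)g
\]
is positive semidefinite, with $\tr c\le(|\xi|+|\eta|)^2$. Let $\sigma_{\xi,\eta}$ be the law of the spectrum $\zeta$ of $\sqrt c$.

\emph{Step 2: integers $2k_1,2k_2\ge2$.} Equip $\mathbb L=H_2(\R)\oplus\R^{d-1}\oplus\R^{2k+1}$ with the Lorentz form
\[
\langle X,X\rangle=\det c-|w'|^2-|y|^2,\qquad X=(c,w',y).
\]
Splitting off the trace, we have $\mathbb L=\R I\oplus\R^{2k_2+1}\oplus\R^{2k_1+1}$. The orbits of $G=O(2k_2+1)\times O(2k_1+1)$ in the forward light cone are parametrized by $\xi\in\Xi_2$, the three components having lengths $\frac12|\xi|^2$, $\frac12(\xi_1^2-\xi_2^2)$ and $\xi_1\xi_2$. If $X$ is uniform on the orbit $\xi$ and $S$ lies on the orbit $z\in\Xi_2$, then \eqref{demni} says that
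\[
J(\xi,iz)=\mathbb E\;{}_0F_1\bigl(\mu;-\tfrac12\langle X,S\rangle\bigr).
\]

Let $X,Y$ be independent and uniform on the orbits $\xi,\eta$. Almost surely, $\{X,Y\}^\perp$ is negative definite of dimension $2\mu$. Let $e$ be uniform on its unit sphere, and put
\[
Z=X+Y+\sqrt{2\langle X,Y\rangle}\;e .
\]
Then $Z$ lies on the forward light cone and has a $G$-invariant law. The projection of $S$ onto $\{X,Y\}^\perp$ has squared length $2\langle X,S\rangle\langle Y,S\rangle/\langle X,Y\rangle$. Hence
\[
\langle Z,S\rangle=\langle X,S\rangle+\langle Y,S\rangle+2t\sqrt{\langle X,S\rangle\langle Y,S\rangle},\qquad t\sim\gamma_{\mu-1/2}.
\]
The rank one product formula now gives \eqref{B2}, with the law of the orbit of $Z$ as measure.

This law is $\sigma_{\xi,\eta}$. Indeed, modulo $G$ we may take $X=(a,0,\sqrt{\det a}\,\omega_1)$ and $Y=(b,0,\sqrt{\det b}\,\omega_2)$, where $\omega_1,\omega_2$ are unit vectors with scalar product $v\sim\gamma_k$. The similitude $(c,w',y)\mapsto(g^*cg,|\det g|\,w',|\det g|\,y)$ reduces the calculation to $g=I$. Then $2\langle X,Y\rangle=\lambda(v)$.

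Write the first two components of $\sqrt{\lambda(v)}\,e$ as $(2h(x,w_1),w')$. As linear forms in $e\in\{X,Y\}^\perp$, the coordinates $x_1,x_2,w_1,w'$ have the Gram matrix $\left(\begin{smallmatrix}1&v\\ v&1\end{smallmatrix}\right)\oplus\lambda(v)I_d$. So $(x,\,w_1+i|w'|)$ has law $p_{k,v}$. The orbit of $Z$ is determined by $\tr c$ and $\det c-|w'|^2$, and these are the trace and determinant of the complex matrix in Step 1.

\emph{Step 3: continuation.} Compare the terms of a fixed degree in $z$ in \eqref{B2}. By \eqref{demni}, the term of $J(\zeta,z)$ is a polynomial in $|\zeta|^2$ and $\zeta_1^2\zeta_2^2$, with coefficients rational in $(k_1,k_2)$. By the description of the moments of $p_k$, the difference of the two sides is thus a finite sum
\[
\sum_lP_l(k_1,k_2)\int\phi_l\,d\gamma_{k_2}.
\]
Here the $\phi_l$ are bounded functions of $v'$, and the $P_l$ are rational functions without poles for $\operatorname{Re}k_1,\operatorname{Re}k_2>0$.

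For fixed $k_1$ this sum is holomorphic in $\operatorname{Re}k_2>0$ and of polynomial growth in $\operatorname{Re}k_2\ge1$. If $2k_1\ge2$ is an integer, it vanishes for all integers $2k_2\ge2$ by Step 2. By Carlson's theorem \cite[p.~186]{T} it then vanishes for all $k_2$. Being rational in $k_1$, it vanishes identically.
\end{proof}

If $k_1k_2=0$, the product formula follows from the rank one case. For $B_2$ the conjectured positivity therefore remains open only in the square $0<k_1,k_2<\frac12$.

\begin{thebibliography}{DKW}

\bibitem[AD]{AD} B. Amri, N. Demni, \emph{Laplace-type integral representations of the generalized Bessel function and of the Dunkl kernel of type $B_2$}, arXiv:1611.05696.

\bibitem[DKW]{DKW} C. Davis, W. M. Kahan, H. F. Weinberger, \emph{Norm-preserving dilations and their applications to optimal error bounds}, SIAM J. Numer. Anal. 19 (1982).

\bibitem[De]{De} N. Demni, \emph{Product formula for Jacobi polynomials, spherical harmonics and generalized Bessel function of dihedral type}, arXiv:0905.2265.

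\bibitem[FK]{FK} J. Faraut, A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford, 1994.

\bibitem[GLR]{GLR} I. Gohberg, P. Lancaster, L. Rodman, \emph{Matrix Polynomials}, Academic Press, 1982.

\bibitem[Je]{Je} R. I. Jewett, \emph{Spaces with an abstract convolution of measures}, Adv. Math. 18 (1975).

\bibitem[Ki]{Ki} J. F. C. Kingman, \emph{Random walks with spherical symmetry}, Acta Math. 109 (1963).

\bibitem[LR]{LR} P. Lancaster, L. Rodman, \emph{Algebraic Riccati Equations}, Oxford, 1995.

\bibitem[R]{R} M. R\"osler, \emph{Bessel convolutions on matrix cones}, Compos. Math. 143 (2007); arXiv:math/0512474, whose numbering is used here.

\bibitem[RV1]{RV1} M. R\"osler, M. Voit, \emph{Dunkl theory, convolution algebras, and related Markov processes}, lecture notes, arXiv:2609.26394.

\bibitem[RV2]{RV2} M. R\"osler, M. Voit, \emph{Beta distributions and Sonine integrals for Bessel functions on symmetric cones}, Stud. Appl. Math. 141 (2018); arXiv:1801.07304.

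\bibitem[Ro]{Ro} T. Royen, \emph{A note on the existence of the multivariate gamma distribution}, preprint, 2016.

\bibitem[SS]{SS} A. D. Scott, A. D. Sokal, \emph{Complete monotonicity for inverse powers of some combinatorially defined polynomials}, Acta Math. 213 (2014).

\bibitem[T]{T} E. C. Titchmarsh, \emph{The Theory of Functions}, Oxford, 1939.

\bibitem[V]{V} M. Voit, \emph{Bessel convolutions on matrix cones: algebraic properties and random walks}, arXiv:math/0603017.

\bibitem[We]{We} D. Wei, \emph{Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity}, arXiv:2609.31592.

\bibitem[Wi]{Wi} D. V. Widder, \emph{The Laplace Transform}, Princeton, 1941.

\end{thebibliography}

\end{document}
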